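\documentclass[12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Self-powers modulo a prime beyond the square-root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the numbers $1^1,2^2,\ldots,(p-1)^{p-1}$ occupy at least $p^{0.5969}$ residue classes modulo every large prime $p$, improving the exponent $1/2$ obtained by Crocker in 1969. We also show that no class contains more than $p^{2/3+o(1)}$ of them.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{self-power map} modulo a prime $p$ sends an integer $x\in\{1,\ldots,p-1\}$ to the residue class of $x^x$. The base matters modulo $p$ and the exponent modulo $p-1$, which puts the map out of reach of the usual methods for polynomials. Its distribution is measured by the size of its image, the sizes of its fibres, and the number of its collisions:
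\begin{align*}
V(p)&=\#\{x^x \bmod p:\ 1\le x\le p-1\},\\
N(p;a)&=\#\{1\le x\le p-1:\ x^x\equiv a \pmod p\},\\
M(p)&=\#\{1\le x,y\le p-1:\ x^x\equiv y^y \pmod p\}.
\end{align*}
Comparison with a random map suggests that
\begin{equation}\label{eq:expected}
V(p)=p^{1-o(1)},\qquad \max_a N(p;a)=p^{o(1)},\qquad M(p)=p^{1+o(1)}.
\end{equation}
Collisions arise in the work of Holden and Moree~\cite{HM} on short cycles of the discrete logarithm. Fixed points are studied in~\cite{KLS}.

Crocker~\cite{Cr} proved in 1969 that
\begin{equation}\label{eq:crocker}
V(p)\ge \bigl\lfloor\sqrt{(p-1)/2}\bigr\rfloor,
\end{equation}
and Somer~\cite{So} proved that $V(p)\le(3/4+o(1))p$. The square root in~\eqref{eq:crocker} has a simple explanation. Since $x^x(p-x)^{p-x}\equiv\pm x\pmod p$, two values of the map determine $x$ up to sign. To our knowledge, no lower bound with an exponent larger than $1/2$ has been known.

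For the other two quantities, Balog, Broughan and Shparlinski~\cite{BBS} used sum-product estimates to obtain $N(p;a)\le p^{12/13+o(1)}$, uniformly in $a$, and $M(p)\le p^{48/25+o(1)}$. Cilleruelo and Garaev~\cite{CG} improved the second bound to $M(p)\le p^{23/12+o(1)}$. Both papers contain stronger estimates when $a$ has small multiplicative order, such as the bound $N(p;1)\le p^{27/82+o(1)}$ of~\cite{CG}.

Here we pass the exponent $1/2$ for $V(p)$, and we lower the exponents $12/13$ and $23/12$. All three improvements come from comparing the self-power map with its dilates by small integers.

\subsection{Notation}
The letter $p$ always denotes a prime. For $t\mid p-1$ we write $G_t$ for the subgroup of order $t$ of $\F_p^*$. We fix a primitive root and let $\ind\colon\F_p^*\to\Z/(p-1)\Z$ be the corresponding discrete logarithm. The largest integer whose square divides $p-1$ is denoted by $r=r(p)$.

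The number of divisors of $n$ is $\tau(n)$, and we often use the bound $\tau(n)\ll n^\varepsilon$. Here $\varepsilon>0$ is arbitrary and may change from one occurrence to the next. Constants implied by $\ll$, $\gg$ and $O$ may depend on $\varepsilon$, and in Section~\ref{sec:values} on the parameters $\beta$ and $j$ introduced there.

\subsection{Main Results}
Let $\alpha=1.67513\ldots$ be the largest root of $\alpha^3-4\alpha+2=0$, so that $1/\alpha=0.59696\ldots$. For $1\le X\le p-1$, let $V(p,X)$ be the number of distinct residues of $x^x$ with $1\le x\le X$.

\begin{theorem}\label{Th1}
For all primes $p$ we have
\[
V(p)\gg p^{1/\alpha-\varepsilon}.
\]
More generally, $V(p,X)\gg X^{1/\alpha}p^{-\varepsilon}$ for $1\le X\le p-1$.
\end{theorem}

The number $\alpha$ is the exponent of Katz and Tao~\cite{KT2} in the arithmetic Kakeya problem. Any improvement of their exponent carries over to Theorem~\ref{Th1}. In particular, the arithmetic Kakeya conjecture implies the expected estimate $V(p)=p^{1-o(1)}$ (see Proposition~\ref{prop:transfer}).

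The next two results do not depend on any Kakeya estimate.

\begin{theorem}\label{Th2}
For all primes $p$ and all integers $a$ we have
\[
N(p;a)\ll p^{2/3+\varepsilon}.
\]
\end{theorem}

\begin{theorem}\label{Th3}
For all primes $p$ we have
\[
M(p)\ll p^{3/2+\varepsilon}\min\{r^{1/2},p^{1/6}\}.
\]
\end{theorem}

Thus $M(p)\ll p^{5/3+\varepsilon}$ for every prime. At most $T/R$ integers up to $T$ are divisible by the square of an integer larger than a given integer $R\ge1$. Hence $M(p)\ll p^{3/2+\varepsilon}$ for a set of primes of relative density one. The conjectural estimates~\eqref{eq:expected} themselves remain open.

\subsection{Pairs of Self-Powers}
As in~\cite{BBS}, we sort the integers $x$ according to $\gcd(x,p-1)$ and the order of $x^x$. We say that $x\in\{1,\ldots,p-1\}$ has \emph{type} $(d,t)$ if $\gcd(x,p-1)=d$ and $x^x$ has order $t$ in $\F_p^*$. There are at most $\tau(p-1)^2\ll p^\varepsilon$ types.

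If two integers of the same type have a prescribed ratio modulo $p$, their discrete logarithms can be eliminated.

\begin{proposition}\label{prop:type}
Suppose that $x=dy$ has type $(d,t)$. Then $dt\mid p-1$, $\gcd(y,t)=1$ and $x\in G_{dt}$.

Suppose that $x'=dy'$ also has type $(d,t)$. Let $\gamma$ generate $G_t$, and write
\[
x^x=\gamma^{b},\qquad (x')^{x'}=\gamma^{b'},\qquad (x'/x)^d=\gamma^{s}
\]
in $\F_p^*$. Then $\gcd(bb',t)=1$ and
\begin{equation}\label{eq:conic}
syy'\equiv b'y-by' \pmod t.
\end{equation}
\end{proposition}

\begin{proof}
The integer $y$ is coprime to $(p-1)/d$, so raising to the power $y$ is an automorphism of $G_{(p-1)/d}$. This automorphism maps $x^d$ to $x^x$. Therefore $x^d$ has order $t$, and $t\mid(p-1)/d$. This gives the first three assertions.

The exponents $b$ and $b'$ are coprime to $t$ because $\gamma^b$ and $\gamma^{b'}$ have order $t$. Writing $x^d=\gamma^z$, we have $b\equiv yz$ and $b'\equiv y'(z+s)$ modulo $t$. Eliminating $z$ gives~\eqref{eq:conic}.
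\end{proof}

\subsection{Plan of the Proofs}
For Theorems~\ref{Th2} and~\ref{Th3} we observe that a large set of residues has two dilates, by small primes $u$ and $v$, with a large intersection. This use of prime dilates and the Cauchy--Schwarz inequality is borrowed from the Daboussi--K\'atai criterion~\cite{Ka,BSZ}; a related amplification appears in Burgess's method~\cite{Bu}. The intersection gives many integer points on a few lines $vy-uy'=kp$. On each line,~\eqref{eq:conic} is a quadratic congruence in one variable. It can have many solutions, but we show in Section~\ref{sec:pairs} that this happens on few lines. The two theorems are deduced in Section~\ref{sec:fibres}.

For Theorem~\ref{Th1} we use the dilates $x,\ell x,\ell^2x,\ldots$, where $\ell$ is a small integer of large order. After rescaling, the discrete logarithms of their self-powers form an arithmetic progression whose difference determines $x$. A small image would thus give a small set containing progressions with many different differences. Bounds for such sets go back to Bourgain~\cite{Bo} and to Katz and Tao~\cite{KT1,KT2}. We apply the bound of~\cite{KT2} in Section~\ref{sec:values}, which can be read independently.

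\section{Bounds for pairs of dilates}\label{sec:pairs}

In this section we fix a divisor $t$ of $p-1$, two distinct primes $u,v$ not dividing $t$, integers $b,b'$ coprime to $t$, and an arbitrary integer $s$. A \emph{solution on the line $k$}, where $k\in\Z$, is a pair of integers $(y,y')$ such that
\begin{equation}\label{eq:system}
vy-uy'=kp,\qquad syy'\equiv b'y-by'\pmod t.
\end{equation}
Our aim is Proposition~\ref{prop:count}, which bounds the number of solutions in a box on the lines $k\ne0$.

Let $(y,y')$ be a solution on the line $k$. The integer points of this line are $(y+un,y'+vn)$ with $n\in\Z$. Such a point is a solution if and only if
\begin{equation}\label{eq:quadratic}
n(An+B)\equiv0\pmod t,
\end{equation}
where
\begin{equation}\label{eq:AB}
A=suv,\qquad B=v(sy+b)+u(sy'-b').
\end{equation}

\begin{lemma}\label{Le1}
Let $A,B$ be integers and put $e=\gcd(A,B,t)$. The solutions of~\eqref{eq:quadratic} are contained in a union of at most $\tau(t)$ residue classes. Each class has modulus $t/(eh)$ for some positive integer $h$, depending on the class, such that
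\begin{equation}\label{eq:eh}
eh^2\mid t,\qquad eh\mid B,\qquad \gcd(A/e,h)=1.
\end{equation}
\end{lemma}

\begin{proof}
Put $t'=t/e$, $A'=A/e$ and $B'=B/e$, so that $\gcd(A',B',t')=1$. Given a solution $n$, put $t_1=\gcd(n,t')$ and $t_2=t'/t_1$. Then
\[
n\equiv0\pmod{t_1},\qquad A'n+B'\equiv0\pmod{t_2}.
\]
A common divisor of $A'$ and $t_2$ also divides $B'$ and $t'$, so it equals $1$. Hence $t_1$ determines $n$ modulo $\operatorname{lcm}(t_1,t_2)=t'/h$, where $h=\gcd(t_1,t_2)$. There are at most $\tau(t)$ choices for $t_1$.

We have $h^2\mid t_1t_2=t'$. Since $h$ divides both $n$ and $A'n+B'$, it divides $B'$. Finally, $h$ divides $t_2$ and is therefore coprime to $A'$.
\end{proof}

We say that a pair $(e,h)$ of positive integers \emph{occurs on the line $k$} if there is a solution on this line for which the numbers~\eqref{eq:AB} satisfy $e=\gcd(A,B,t)$ and~\eqref{eq:eh}. A line can carry many solutions only if a pair with large product $eh$ occurs on it. The next lemma shows that such lines are sparse.

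\begin{lemma}\label{Le2}
Fix $(e,h)$. The integers $k$ such that $(e,h)$ occurs on the line $k$ are divisible by $e$, and they lie in at most $2\tau(t)$ residue classes modulo $eh$.
\end{lemma}

\begin{proof}
Let $(y,y')$ be a solution as in the definition. The congruence in~\eqref{eq:system} gives
\[
y(sy'-b')\equiv-by',\qquad (sy+b)(sy'-b')\equiv-bb'\pmod t.
\]
Inserting these relations into~\eqref{eq:AB}, we obtain
\begin{align}
yB&\equiv bkp+svy^2 \pmod t,\label{eq:id1}\\
(sy+b)B&\equiv v(sy+b)^2-ubb' \pmod t.\label{eq:id2}
\end{align}
The integers $u,v,b,b',p$ are all coprime to $t$. Since $e$ divides $t$ and $suv$, it divides $s$. Then~\eqref{eq:id1} shows that $e\mid k$.

As $eh$ divides both $B$ and $t$, it follows from~\eqref{eq:id2} that $sy+b$ is a square root of the unit $ubb'v^{-1}$ modulo $eh$. A unit has at most two square roots modulo an odd prime power, and at most four modulo a power of $2$. So there are at most $2\tau(t)$ possibilities for $sy$ modulo $eh$, and they do not depend on $k$.

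Each possibility determines $(s/e)y$ modulo $h$. By~\eqref{eq:eh}, $s/e$ is coprime to $h$, so $y$ is determined modulo $h$. Since $e\mid s$, this determines $sy^2$ modulo $eh$. Now~\eqref{eq:id1} determines $k$ modulo $eh$.
\end{proof}

We can now sum over the lines.

\begin{proposition}\label{prop:count}
Let $Y,K>0$. The number of solutions $(y,y')$ with $1\le y,y'\le Y$ on the lines $k$ with $0<|k|\le K$ is
\[
\ll\tau(t)^4\left(K+\frac{Y}{ut}\Bigl(K+\min\bigl\{\sqrt{Kt},\,Kr\bigr\}\Bigr)\right).
\]
\end{proposition}

\begin{proof}
There are at most $2K$ lines. On each line carrying a solution, choose one solution and apply Lemma~\ref{Le1}. The parameter $n$ is confined to an interval of length $Y/u$. A class of modulus $t/(eh)$ therefore contributes at most $1+Yeh/(ut)$ solutions.

If $(e,h)$ occurs on a line with $0<|k|\le K$, then $e\le K$ by Lemma~\ref{Le2}. Moreover, $eh^2\le t$ and $h\le r$ by~\eqref{eq:eh}. Hence
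\begin{equation}\label{eq:ehbound}
eh\le\min\bigl\{\sqrt{Kt},\,Kr\bigr\}.
\end{equation}
Again by Lemma~\ref{Le2}, the pair $(e,h)$ occurs on at most $2\tau(t)\bigl(1+2K/(eh)\bigr)$ of our lines. On each of them it accounts for at most $\tau(t)$ classes. The total number of solutions is thus at most
\[
2K\tau(t)+\frac{2\tau(t)^2Y}{ut}\sum_{(e,h)}(eh+2K),
\]
where the sum runs over the pairs that occur. There are at most $\tau(t)^2$ such pairs, and~\eqref{eq:ehbound} completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{Th2} and~\ref{Th3}}\label{sec:fibres}

We first find two dilates with a large intersection away from the line $k=0$.

\begin{lemma}\label{Le3}
Let $G$ be a subgroup of $\F_p^*$, and let $E\subseteq\{1,\ldots,p-1\}$ be contained, modulo $p$, in a coset of $G$. Let $U$ be a set of primes less than $p$ such that
\begin{equation}\label{eq:Ularge}
|U|\,|E|\ge4p\log_2p.
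\end{equation}
Then there are distinct $u,v\in U$ with $v/u\in G$ for which at least $|E|^2/(2|G|)$ pairs $(y,y')\in E^2$ satisfy
\begin{equation}\label{eq:overlap}
vy\equiv uy'\pmod p,\qquad vy\ne uy'.
\end{equation}
\end{lemma}

\begin{proof}
Split $U$ into its intersections $U_i$ with the cosets of $G$. The number of pairs $(u,v)\in U^2$ with $v/u\in G$ is
\[
W=\sum_i|U_i|^2\ge\frac{|U|^2|G|}{p}.
\]
Let $J$ be the number of quadruples $(u,v,y,y')\in U^2\times E^2$ with $vy\equiv uy'\pmod p$. Each of them has $v/u\in G$. For fixed $i$, the products $uy$ with $u\in U_i$ and $y\in E$ lie in one coset of $G$. The Cauchy--Schwarz inequality and~\eqref{eq:Ularge} therefore give
\[
J\ge\frac{W|E|^2}{|G|}\ge\frac{|U|^2|E|^2}{p}\ge4|U|\,|E|\log_2p.
\]

If $vy=uy'$ as integers, then $u=v$ or $u\mid y$. So there are at most $|U|\,|E|(1+\log_2p)\le J/2$ such quadruples. At least $W|E|^2/(2|G|)$ quadruples thus satisfy~\eqref{eq:overlap}, and one of the $W$ pairs $(u,v)$ accounts for at least $|E|^2/(2|G|)$ of them. This pair has $u\ne v$, since~\eqref{eq:overlap} has no solution when $u=v$.
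\end{proof}

Together with Proposition~\ref{prop:count}, this bounds the preimage of an arbitrary set.

\begin{proposition}\label{prop:preimage}
Let $p$ be sufficiently large and let $\cA\subseteq\F_p^*$. Suppose that exactly $Z\ge1$ integers $x$ of a given type satisfy $x^x\in\cA$. If
\begin{equation}\label{eq:H}
\frac{p(\log p)^3}{Z}\le H<\frac p2,
\end{equation}
then
\begin{equation}\label{eq:master}
Z^2\ll p^{1+\varepsilon}|\cA|^2\Bigl(H+\min\bigl\{\sqrt{p/H},\,r\bigr\}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let the type be $(d,t)$, and let $E$ consist of the $Z$ quotients $y=x/d$. By Proposition~\ref{prop:type}, $E$ lies in a coset of $G_{dt}$.

Let $U$ be the set of primes in $(H,2H]$ that do not divide $p-1$. Since $H\ge(\log p)^3$ and $p-1$ has at most $\log_2p$ prime factors, we have $|U|\gg H/\log p$. So~\eqref{eq:H} implies~\eqref{eq:Ularge} for large $p$. Choose $u,v$ by Lemma~\ref{Le3}.

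With $\gamma$ as in Proposition~\ref{prop:type}, fix $s$ such that $(v/u)^d=\gamma^s$. By that proposition, every pair $(y,y')\in E^2$ satisfying~\eqref{eq:overlap} solves~\eqref{eq:system} for some $k\ne0$ and some units $b,b'$ modulo $t$ with $\gamma^b,\gamma^{b'}\in\cA$. There are at most $|\cA|^2$ choices for $(b,b')$. Furthermore, $y,y'\le p/d$ and $|k|\le2H/d$. Proposition~\ref{prop:count}, with $Y=p/d$ and $K=2H/d$, yields
\[
\frac{Z^2}{dt}\ll p^\varepsilon|\cA|^2
\left(\frac Hd+\frac{p}{dHt}\left(\frac Hd+\min\left\{\sqrt{\frac{Ht}{d}},\,\frac{Hr}{d}\right\}\right)\right).
\]
We multiply by $dt$ and use $d\ge1$ and $t\le p$ to obtain~\eqref{eq:master}.
\end{proof}

In proving the two theorems we may assume that $p$ is large.

\begin{proof}[Proof of Theorem~\ref{Th2}]
There is nothing to prove if $p\mid a$. Otherwise take $\cA=\{a\}$. Since there are $O(p^\varepsilon)$ types, it suffices to show that $Z\ll p^{2/3+\varepsilon}$ for each of them. If $Z\ge p^{2/3}$, then $H=p^{1/3}(\log p)^3$ satisfies~\eqref{eq:H}, and~\eqref{eq:master} gives $Z^2\ll p^{4/3+\varepsilon}$.
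\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
We have $M(p)=\sum_aN(p;a)^2$ and $\sum_aN(p;a)=p-1$, where $a$ runs over $\F_p^*$. Theorem~\ref{Th2} therefore gives $M(p)\ll p^{5/3+\varepsilon}$. It remains to prove that $M(p)\ll r^{1/2}p^{3/2+\varepsilon}$.

Let $\cA\subseteq\F_p^*$ be non-empty and fix a type. If $Z\ge p^{2/3}$, we take $H=p(\log p)^3/Z$ in Proposition~\ref{prop:preimage} and find
\[
Z^2\ll p^\varepsilon|\cA|^2\left(\frac{p^2}{Z}+pr\right).
\]
Hence $Z\ll p^\varepsilon\bigl((p|\cA|)^{2/3}+(pr)^{1/2}|\cA|\bigr)$, which also holds when $Z<p^{2/3}$. Summing over the types, we get
\begin{equation}\label{eq:preimage}
\sum_{a\in\cA}N(p;a)\ll p^\varepsilon\Bigl((p|\cA|)^{2/3}+(pr)^{1/2}|\cA|\Bigr).
\end{equation}

List the numbers $N(p;a)$ as $N_1\ge N_2\ge\cdots\ge N_{p-1}$. Applying~\eqref{eq:preimage} to the $i$ largest fibres gives
\[
N_i\ll p^\varepsilon\bigl(p^{2/3}i^{-1/3}+(pr)^{1/2}\bigr).
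\]
The first term can exceed the second only for $i\le p^{1/2}$. Consequently
\[
M(p)=\sum_iN_i^2
\ll p^{4/3+\varepsilon}\sum_{i\le p^{1/2}}i^{-2/3}+p^\varepsilon(pr)^{1/2}\sum_iN_i
\ll r^{1/2}p^{3/2+\varepsilon}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{sec:values}

For a finite set $\cS\subset\Z$ and an integer $L\ge2$, let $D_L(\cS)$ be the number of integers $\delta$ such that $\cS$ contains a progression $a,a+\delta,\ldots,a+(L-1)\delta$. We call a number $\beta>1$ \emph{admissible} if there are $L$ and $C$, depending only on $\beta$, such that
\begin{equation}\label{eq:admissible}
D_L(\cS)\le C|\cS|^\beta
\end{equation}
for every finite $\cS\subset\Z$. The arithmetic Kakeya conjecture asserts that every $\beta>1$ is admissible; see Green and Ruzsa~\cite{GR} for several equivalent formulations.

We need a small multiplier of large order. The following lemma is a standard consequence of the divisor bound.

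\begin{lemma}\label{Le4}
Let $j\ge1$ be an integer. For every prime $p$ there is a positive integer $\ell<p^{1/j}$ whose order modulo $p$ is $\gg p^{1-\varepsilon}$.
\end{lemma}

\begin{proof}
There are $\tau(p-1)$ possible orders. So there is a set $F$ of positive integers below $p^{1/j}$, all of the same order $t$, with $|F|\gg p^{1/j}/\tau(p-1)$. A product of $j$ elements of $F$ is an integer below $p$ whose residue lies in $G_t$. An integer $n$ has at most $\tau(n)^j$ representations as such a product. Therefore
\[
t\ge\frac{|F|^j}{\max_{n<p}\tau(n)^j}\gg p^{1-\varepsilon}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:transfer}
If $\beta$ is admissible, then $V(p,X)\gg X^{1/\beta}p^{-\varepsilon}$ for all primes $p$ and all $1\le X\le p-1$.
\end{proposition}

\begin{proof}
Let $L$ be as in~\eqref{eq:admissible}. Apply Lemma~\ref{Le4} with $j=\lceil L/\varepsilon\rceil$, let $t$ be the order of $\ell$, and put $Q=\ell^{L-1}$. Then
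\begin{equation}\label{eq:Qt}
Q\le p^\varepsilon,\qquad t\gg p^{1-\varepsilon}.
\end{equation}
In $\Z/(p-1)\Z$ we consider the sets
\[
I=\{\ind(x^x):\ 1\le x\le X\},\qquad
\cS_0=\bigcup_{i=0}^{L-1}\bigl\{\ell^{L-1-i}z:\ z\in I\bigr\}.
\]
We have $|\cS_0|\le L\,V(p,X)$.

Let $1\le x\le\min\{X,t\}/Q$. For $0\le i<L$ the integer $x_i=\ell^ix$ is at most $X$. Hence $\cS_0$ contains
\[
\ell^{L-1-i}\ind\bigl(x_i^{x_i}\bigr)=Qx\ind x+i\,Qx\ind\ell\qquad(0\le i<L).
\]
These elements form a progression with difference $Qx\ind\ell$. Two integers $x,x'$ in our range give the same difference only if $t\mid Q(x-x')$. Since $Q|x-x'|<t$, this forces $x=x'$.

Let $\cS$ be the set of integers in $[0,L(p-1))$ whose residue class belongs to $\cS_0$. Then $|\cS|\le L^2V(p,X)$. Each of the above progressions lifts to $\cS$, if we represent its first term and its difference by integers in $[0,p-1)$. The lifted differences are still distinct, so~\eqref{eq:admissible} gives
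\[
\left\lfloor\frac{\min\{X,t\}}{Q}\right\rfloor\le D_L(\cS)\ll V(p,X)^\beta.
\]
As $V(p,X)\ge1$, the integer part may be dropped. By~\eqref{eq:Qt} we conclude that $Xp^{-2\varepsilon}\ll V(p,X)^\beta$, which proves the proposition.
\end{proof}

The remaining ingredient is the sums--differences theorem of Katz and Tao~\cite{KT2}; for its formulation with rational slopes see also~\cite{GR}. For $\rho\in\Q$ put $\pi_\rho(a,a')=a+\rho a'$, and put $\pi_\infty(a,a')=a'$.

\begin{lemma}[Katz--Tao]\label{Le5}
For every $\beta>\alpha$ there are a finite set $R\subset(\Q\setminus\{-1\})\cup\{\infty\}$ and a constant $C$ such that
\[
|\Gamma|\le C\max_{\rho\in R}|\pi_\rho(\Gamma)|^\beta
\]
for every finite set $\Gamma\subset\Z^2$ on which $\pi_{-1}$ is injective.
\end{lemma}

We recall why this makes every $\beta>\alpha$ admissible. Put $\theta_\rho=\rho/(1+\rho)$ and $\theta_\infty=1$. Then $\pi_\rho(a,a')$ is a fixed non-zero multiple of $a+\theta_\rho(a'-a)$. Choose positive integers $q$ and $n$ such that $q\theta_\rho$ is an integer in $[-n,n]$ for every $\rho\in R$, and let $L=2n+1$.

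Given a finite set $\cS\subset\Z$, choose one progression for each difference $\delta$ counted by $D_L(\cS)$, and let $a_\delta$ be its middle term. Let $\Gamma$ be the set of pairs $(a_\delta,a_\delta+q\delta)$. Then $|\Gamma|=D_L(\cS)$, and $\pi_{-1}$ is injective on $\Gamma$. Since $a_\delta+q\theta_\rho\delta\in\cS$, we also have $|\pi_\rho(\Gamma)|\le|\cS|$ for all $\rho\in R$. Lemma~\ref{Le5} now gives~\eqref{eq:admissible}.

Applying Proposition~\ref{prop:transfer} with $\beta$ sufficiently close to $\alpha$, we obtain
\[
V(p,X)\gg X^{1/\alpha}p^{-\varepsilon},
\]
which is Theorem~\ref{Th1}.

\end{document}
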